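\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\FF}{\mathfrak{F}}

\begin{document}

\title[Left, right and mixed Engel commutators]{On left, right and mixed Engel commutators and the length of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D25, 20D35, 20F45}

\begin{abstract}
Guralnick and Tracey located an element of a finite group in the generalized Fitting series, and in the upper insoluble series, by means of its left Engel commutators. We extend their theorems to right and mixed Engel commutators and to arbitrary Fitting classes, without using the classification of finite simple groups. In particular, a finite group $G=[G,\alpha]$ is generated by the right Engel sink of $\alpha$. For right Engel commutators of one fixed length we use the classification to replace the bounds of Khukhro, Shumyatsky and Traustason, which depend on the order of the element, by bounds that are best possible up to absolute additive constants.
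\end{abstract}
\maketitle

\section{Introduction}
Let $x$ be an element of a finite group $G$. Two theorems of R. Baer \cite{Baer} (see also \cite[12.3.7]{Rob}) describe when the long Engel commutators involving $x$ vanish. We have $[g,_k x]=1$ for some $k$ and all $g\in G$ precisely when $x$ lies in the Fitting subgroup $F(G)$, and $[x,_k g]=1$ for some $k$ and all $g\in G$ precisely when $x$ lies in the hypercentre $Z_\infty(G)$. (Here $[a,b]=a^{-1}a^b$, commutators are left normed, and $[a,_k b]=[a,b,\dots,b]$ with $k$ copies of $b$.)

The first theorem has a sharp extension to higher lengths. Write $F_h^*(G)$ for the $h$-th term of the generalized Fitting series, and $h^*(G)$ for the least $h$ with $F_h^*(G)=G$. The insoluble length $\lambda(G)$ is the least number of insoluble factors in a normal series whose factors are soluble or direct products of non-abelian simple groups, and $R_h(G)$ is the largest normal subgroup of insoluble length at most $h$. Let $E_{G,k}(x)=\{[g,_k x]:g\in G\}$. Confirming conjectures of E. Khukhro and P. Shumyatsky \cite{KS}, R. Guralnick and G. Tracey \cite[Theorems 1.1 and 1.2]{GT} proved that $h^*(\gen{E_{G,k}(x)})\le h$ for some $k$ if and only if $x$ maps into $F(G/F^*_h(G))$, and that $\lambda(\gen{E_{G,k}(x)})\le h$ for some $k$ if and only if $x\in R_h(G)$.

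Less is known about the second theorem. Put
\[ \rho_{G,k}(x):=\gen{[x,_k g]:g\in G}, \]
and suppose that $|x|$ is a product of $m$ primes. Khukhro, Shumyatsky and G. Traustason \cite[Theorems 1.2 and 1.3]{KST} showed that
\begin{align}
h^*(\rho_{G,k}(x))=h&\ \Longrightarrow\ x\in F^*_{((h+1)m(m+1)+2)(h+3)/2}(G),\label{old1}\\
\lambda(\rho_{G,k}(x))=h&\ \Longrightarrow\ x\in R_{(h+1)m(m+1)/2}(G).\label{old2}
\end{align}
For soluble $G$ they obtained $x\in F_{h+1}(G)$ in place of (\ref{old1}). We know of no later improvement of these bounds.

We will treat left and right commutators together. A \emph{pattern} is a sequence $\tau=(z_0,\dots,z_r)$, $r\ge1$, of letters from $\{\xi,\eta_1,\eta_2,\dots\}$ such that $z_0\ne z_1$ and $\xi$ occurs. It is a \emph{right pattern} if $\xi$ occurs only as $z_0$, and a \emph{left pattern} otherwise. Given a union $C$ of conjugacy classes of $G$ with $x\in C$, let $E^\tau_{C,k}(x)$ be the set of values of the words
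\[ [z_0,{}_{n_1}z_1,\dots,{}_{n_r}z_r]\qquad(n_1,\dots,n_r\ge k) \]
when $x$ is substituted for $\xi$ and elements of $C$ for the $\eta_i$. Thus $\tau=(\eta_1,\xi)$ gives $E^\tau_{G,k}(x)=E_{G,k}(x)$, while $\tau=(\xi,\eta_1)$ gives $E^\tau_{G,k}(x)=\{[x,_n g]:g\in G,\ n\ge k\}$. Our first two results are the following.

\begin{Theorem}\label{ThmF}
Let $x$ be an element of a finite group $G$, let $\tau$ be a pattern, and let $h\ge0$. Set $\overline G=G/F_h^*(G)$. Then $h^*(\gen{E^\tau_{G,k}(x)})\le h$ for some $k\ge1$ if and only if
\[ \overline x\in\begin{cases}F(\overline G)&\text{when $\tau$ is a left pattern,}\\ Z_\infty(\overline G)&\text{when $\tau$ is a right pattern.}\end{cases} \]
In both cases this implies that $x\in F^*_{h+1}(G)$.
\end{Theorem}

\begin{Theorem}\label{ThmL}
Let $x$ be an element of a finite group $G$, let $\tau$ be a pattern, and let $h\ge0$. Then $\lambda(\gen{E^\tau_{G,k}(x)})\le h$ for some $k\ge1$ if and only if $x\in R_h(G)$.
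\end{Theorem}

The theorems of Guralnick and Tracey are the case $\tau=(\eta_1,\xi)$. The conclusion for right patterns appears to be new even when $G$ is soluble.

Both theorems come from a statement about two-generator subgroups. For an $x$-invariant subgroup $H$, write $D_H(x)$ for the last term of the series $H\ge[H,x]\ge[H,x,x]\ge\cdots$. Call $y\ne x$ an \emph{Engel partner} of $x$ if $y$ is conjugate to $x$ in $\gen{x,y}$ and
\[ \gen{[u_0,{}_{n_1}u_1,\dots,{}_{n_r}u_r]:n_1,\dots,n_r\ge k}=\gen{x,y}' \]
for all $r,k\ge1$ and all $u_0,\dots,u_r\in\{x,y\}$ with $u_0\ne u_1$.

\begin{Theorem}\label{ThmP}
Let $x$ be an element of a finite group $G$. Then $D_G(x)$ is generated by the subgroups $\gen{x,y}'$, where $y$ runs over the Engel partners of $x$ in $G$.
\end{Theorem}

The proof uses the dichotomy \cite[Theorem 1.3]{GT}, which rests on Flavell's extension of Wielandt's Zipper Lemma and leads to groups in which $x$ has a unique maximal overgroup. Guralnick and Tracey observed that left Engel commutators escape from this overgroup. The additional point here is that every tail of a single escaping sequence generates the derived subgroup. This allows us to exchange the roles of $x$ and a conjugate of $x$.

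Theorem \ref{ThmP} yields more than Theorems \ref{ThmF} and \ref{ThmL}. Recall that a \emph{Fitting class} $\FF$ is a non-empty class of finite groups closed under normal subgroups and normal products, and that $G_\FF$ denotes the largest normal $\FF$-subgroup of $G$.

\begin{Theorem}\label{ThmE}
Let $G$ be a finite group, let $C$ be a union of conjugacy classes of $G$, let $x\in C$, and let $\tau$ be a pattern. Let $\FF$ be a Fitting class and set $\overline G=G/G_\FF$.
\begin{enumerate}[\rm(1)]
\item For every $k\ge1$, the group $\gen{E^\tau_{C,k}(x)}$ contains $D_G(x)$ and is subnormal in $G$.
\item If $\tau$ is a left pattern, or if $C$ is the class of $x$, then $\gen{E^\tau_{C,k}(x)}\in\FF$ for some $k$ if and only if $\overline x\in F(\overline G)$.
\item If $\tau$ is a right pattern, then $\gen{E^\tau_{G,k}(x)}\in\FF$ for some $k$ if and only if $\overline x\in Z_\infty(\overline G)$.
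\end{enumerate}
\end{Theorem}

For large $k$, the sets $E_{G,k}(x)$ and $\{[x,_n g]:g\in G,\ n\ge k\}$ do not depend on $k$. They are then the (minimal) left and right \emph{Engel sinks} $\mathscr L(x)$ and $\mathscr R(x)$.

\begin{Corollary}\label{CorS}
Let $G$ be a finite group.
\begin{enumerate}[\rm(1)]
\item For every $x\in G$, the group $\gen{\mathscr R(x)}$ is subnormal in $G$ and contains $\mathscr L(x)$.
\item If $\alpha\in\operatorname{Aut}(G)$ and $[G,\alpha]=G$, then $G$ is generated by the right Engel sink of $\alpha$ in $G\rtimes\gen\alpha$.
\end{enumerate}
\end{Corollary}

Part (2) was known for soluble groups \cite[Proposition 3.1]{KST}, and its left analogue is \cite[Theorem 1.4]{GT}. Under the same hypothesis, Khukhro and Shumyatsky \cite{KS26} have recently used the classification to bound $|G|$ in terms of the size of either sink.

Next, we turn to right Engel commutators of one fixed length. The theorems above do not cover these, because the groups $\rho_{G,k}(x)$ need not decrease with $k$. For instance, if $x$ is an involution in $G=A_4$, then $\rho_{G,3}(x)$ has order $2$ and $\rho_{G,4}(x)$ has order $4$. A separate argument removes the dependence on $|x|$ from (\ref{old1}) and (\ref{old2}).

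\begin{Theorem}\label{ThmR}
Let $x$ be an element of a finite group $G$, and let $k\ge1$ and $h\ge0$.
\begin{enumerate}[\rm(1)]
\item If $h^*(\rho_{G,k}(x))\le h$, then $x\in F^*_{h+9}(G)$.
\item If $\lambda(\rho_{G,k}(x))\le h$, then $x\in R_{h+1}(G)$.
\end{enumerate}
\end{Theorem}

For $x\neq1$, part (1) improves (\ref{old1}) whenever $h\ge1$ (the case $h=0$ is covered by Baer's theorem), and part (2) improves (\ref{old2}) whenever $m\ge2$. The best one could hope for is $h+1$ in (1) and $h$ in (2). We have not proved these values in general, but we do obtain them in two cases.

\begin{Theorem}\label{ThmX}
Let $x$ be an element of a finite group $G$, and let $k\ge1$. Assume that
\begin{enumerate}[\rm(a)]
\item no chief factor of $D_G(x)\gen x$ is a non-abelian simple group; or
\item $k\equiv1\pmod{|G|!}$.
\end{enumerate}
Then $\rho_{G,k}(x)$ contains $D_G(x)$ and is subnormal in $G$. Consequently, if $\rho_{G,k}(x)$ lies in a Fitting class $\FF$, then $x$ maps into $Z_\infty(G/G_\FF)$.
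\end{Theorem}

All groups below are finite. We write $H'$, $H''$, $H'''$ for the successive derived subgroups of $H$, $F_i(H)$ for the terms of its Fitting series, and $\gen{S^H}$ for the subgroup generated by the $H$-conjugates of $S$.

Only Theorem \ref{ThmR} depends on the classification of finite simple groups. It does so through the fact that the outer automorphism group of a non-abelian simple group is soluble of derived length at most $3$. (This group is abelian in the alternating and sporadic cases; for groups of Lie type see \cite[Theorem 2.5.12]{GLS}.) The proof of Theorem \ref{ThmX}(a) uses the Odd Order Theorem \cite{FT}.

\section{Proofs of Theorems \ref{ThmF}, \ref{ThmL}, \ref{ThmP} and \ref{ThmE}; and Corollary \ref{CorS}}
We first reduce the other statements to Theorem \ref{ThmP}. Let $x\in G$ and $D=D_G(x)$. The following standard facts will be used freely.

The group $D$ is the largest $x$-invariant subgroup $H$ with $[H,x]=H$, and its formation commutes with taking quotients of $G$. For any $x$-invariant subgroup $H$, the normal closure of $x$ in $H\gen x$ is $[H,x]\gen x$. Hence $D\gen x$ is subnormal in $G$ and is the normal closure of $x$ in itself. In particular, $D=1$ implies $x\in F(G)$. If $x\in H=\gen{x^H}$, then $H=H'\gen x$ and $H'=[H,x]=[H',x]\le D$. Finally, a subnormal subgroup of $G$ belongs to a Fitting class $\FF$ if and only if it is contained in $G_\FF$ (see \cite[Chapter IX, \S1]{DH}).

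Our subnormality criterion is modelled on the proof of \cite[Corollary 1.5]{GT}.

\begin{Lemma}\label{LemSN}
Let $D\le E\le G$, and suppose that $C_{G/N}(Nx)$ normalizes $EN/N$ for every normal subgroup $N$ of $G$. Then $E$ is subnormal in $G$.
\end{Lemma}
\begin{proof}
The group $E$ is normal in $E\gen x$, and the latter also satisfies the hypotheses. So we may assume that $x\in E$, and that $G\neq1$. Let $N$ be a minimal normal subgroup of $G$. By induction on $|G|$, the group $EN$ is subnormal in $G$. We show that $N$ normalizes $E$.

Suppose that $N$ is abelian. By repeated use of Clifford's theorem, $N$ is a direct product of irreducible $EN$-modules, and these are irreducible for $E$. Let $V$ be one of them, with $V\not\le E$. Then $D_V(x)\le V\cap E=1$, so $C_V(x)\ne1$. As $C_V(x)$ normalizes $E$, we have $[C_V(x),E]\le V\cap E=1$. Irreducibility now gives $[V,E]=1$. Thus each factor $V$ lies in $E$ or centralizes $E$.

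If $N$ is non-abelian, then it is a direct product of minimal normal subgroups $V$ of $N\gen x$. For each of these, either $[V,x]=V$ and $V\le D\le E$, or $V\le C_G(x)$. In both cases $V$ normalizes $E$.
\end{proof}

\begin{Proposition}\label{PropRed}
Theorem \ref{ThmP} implies Theorems \ref{ThmF}, \ref{ThmL} and \ref{ThmE}, and Corollary \ref{CorS}.
\end{Proposition}
\begin{proof}
We start with Theorem \ref{ThmE}. Put $E=\gen{E^\tau_{C,k}(x)}$, and let $y$ be an Engel partner of $x$. Then $y\in C$. Since $z_0\ne z_1$, we can substitute $x$ for $\xi$, and $x$ or $y$ for each $\eta_i$, so that $z_0$ and $z_1$ receive different values. Hence $\gen{x,y}'\le E$, and Theorem \ref{ThmP} gives $D\le E$. The image of $E^\tau_{C,k}(x)$ in a quotient $G/N$ is the corresponding set for the images of $C$ and $x$, so it is invariant under $C_{G/N}(Nx)$. Lemma \ref{LemSN} completes the proof of (1).

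It follows that $E\in\FF$ if and only if $\overline E=1$. If $\overline E=1$, then $\overline D=1$, so $\overline x\in F(\overline G)$. Conversely, suppose that $\overline x\in F(\overline G)$, and take $k$ greater than the nilpotency class of $F(\overline G)$. Then $[g,_k\overline x]=1$ for all $g\in\overline G$, so $\overline E=1$ if $\tau$ is a left pattern. If $C$ is the class of $x$, then all entries of the commutators generating $\overline E$ lie in $F(\overline G)$, and again $\overline E=1$. This proves (2).

Now let $\tau$ be a right pattern and $C=G$. If $\overline E=1$, then substituting the same element for every $\eta_i$ shows that $[\overline x,_{rk}g]=1$ for all $g\in\overline G$. Hence $\overline x\in Z_\infty(\overline G)$ by Baer's theorem. Conversely, if $\overline x$ lies in the $k$-th centre of $\overline G$, then $\overline E=1$. This proves (3).

The groups with $h^*\le h$ form a Fitting class, with radical $F^*_h(G)$, and so Theorem \ref{ThmF} follows. The groups with $\lambda\le h$ form a Fitting class with radical $R_h(G)$. Since $F(G/R_h(G))=1$, we obtain Theorem \ref{ThmL}.

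Finally, apply (1) with $\tau=(\xi,\eta_1)$, $C=G$ and $k$ large. We find that $\gen{\mathscr R(x)}$ is subnormal and contains $D$, which contains $\mathscr L(x)$. If $[G,\alpha]=G$ and $X=G\rtimes\gen\alpha$, then the same statement in $X$ gives $G\le D_X(\alpha)\le\gen{\mathscr R(\alpha)}\le X'\le G$. This proves Corollary \ref{CorS}.
\end{proof}

It remains to prove Theorem \ref{ThmP}. Let $\mathcal U$ be the set of subgroups $H$ of $G$ such that $x\in H=\gen{x^H}$ and $x$ lies in exactly one maximal subgroup of $H$.

\begin{Lemma}\label{LemGen}
$D=\gen{H':H\in\mathcal U}$.
\end{Lemma}
\begin{proof}
We use the following case of \cite[Theorem 1.3]{GT}: if $x\in H=\gen{x^H}\ne\gen x$, then either $H\in\mathcal U$, or $H$ is generated by its proper subgroups $L$ with $x\in L=\gen{x^L}$.

Put $J=\gen{H':H\in\mathcal U}$, an $x$-invariant subgroup of $D$. Every member of $\mathcal U$ lies in $J\gen x$. By the quoted result and induction on $|H|$, so does every subgroup $H$ with $x\in H=\gen{x^H}$. In particular $D\gen x\le J\gen x$, whence $D=[D,x]\le J$.
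\end{proof}

Part (i) of the next lemma is taken from the proof of \cite[Theorem 1.4]{GT}.

\begin{Lemma}\label{LemU}
Suppose that $u\in H=\gen{u^H}$, and that $u$ lies in a unique maximal subgroup $M$ of $H$. Let $c\in H\setminus M$.
\begin{enumerate}[\rm(i)]
\item Neither $u^c$ nor $[c,u]$ lies in $M$.
\item Every $u$-invariant subgroup $T$ of $H$ with $T\not\le M$ contains $H'$.
\item $\gen{[c,_n u]:n\ge k}=H'$ for every $k\ge1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
As $H=\gen{u^H}$, the subgroup $M$ is not normal, so $N_H(M)=M$. If $u^c\in M$, then $u\in M^{c^{-1}}\ne M$, which is impossible. Since $[c,u]=(u^c)^{-1}u$, this proves (i).

In (ii), the subgroup $T\gen u$ lies in no maximal subgroup of $H$, so it equals $H$. Thus $T$ is normal in $H$, with cyclic quotient.

Let $T\le H'$ be the subgroup on the left in (iii). By (i) and induction, no $[c,_n u]$ lies in $M$. The identity $[c,_n u]^u=[c,_n u][c,_{n+1}u]$ shows that $T$ is $u$-invariant. Now apply (ii).
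\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmP}]
If $y$ is an Engel partner of $x$, then $\gen{x,y}$ is the normal closure of $x$ in itself, so $\gen{x,y}'\le D$. By Lemma \ref{LemGen}, it now suffices to show that each $H\in\mathcal U$ is generated by $x$ and an Engel partner of $x$.

Each $H$-conjugate $u$ of $x$ lies in a unique maximal subgroup $M_u$ of $H$, and $H'\not\le M_u$ because $H=H'\gen u$. Choose $c\in H\setminus M_x$ and put $y=x^c$. By Lemma \ref{LemU}(i) we have $y\notin M_x$. Hence $H=\gen{x,y}$ and $x\notin M_y$.

Let $k\ge1$ and $u_0,\dots,u_r\in\{x,y\}$, with $u_0\ne u_1$. We prove by induction on $r$ that the commutators $[u_0,{}_{n_1}u_1,\dots,{}_{n_r}u_r]$ with all $n_i\ge k$ generate $H'$. For $r=1$ this is Lemma \ref{LemU}(iii), as $u_0\notin M_{u_1}$. For $r>1$, the commutators attached to $u_0,\dots,u_{r-1}$ generate $H'$, so one of them, say $d$, lies outside $M_{u_r}$. By Lemma \ref{LemU}(iii), the elements $[d,_n u_r]$ with $n\ge k$ generate $H'$. Thus $y$ is an Engel partner of $x$.
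\end{proof}

\section{Proofs of Theorems \ref{ThmR} and \ref{ThmX}}
Fix $x\in G$ and $k\ge1$. For an $x$-invariant subgroup $H$ of $G$, put
\[ \rho(H):=\gen{[x,_k g]:g\in H\gen x}. \]
This is an $x$-invariant subgroup of $[H,x]$, and $\rho(G)=\rho_{G,k}(x)$. Let $\Gamma(H)$ be the last term of the series $H\ge\rho(H)\ge\rho(\rho(H))\ge\cdots$, and set
\[ K:=\Gamma(G)\gen x. \]
The operator $\rho$ preserves inclusions and commutes with homomorphisms (with $x$ replaced by its image). Also $\Gamma(H)=\rho(\Gamma(H))=[\Gamma(H),x]$. We deduce the following.
\begin{enumerate}[(P1)]
\item $\Gamma$ preserves inclusions, and $\Gamma(H)\le D_H(x)$. If $\Gamma(G)\le H$, then $\Gamma(H)=\Gamma(G)$.
\item If $N$ is normal in $G$, then $\Gamma(HN/N)=\Gamma(H)N/N$. In particular, $KN/N$ plays the role of $K$ in $G/N$.
\item $K=\gen{x^K}$, $K'=\Gamma(G)$, and $C_G(x)$ normalizes $K$.
\end{enumerate}

We need several lemmas. Part (i) of the first follows \cite[Lemma 2.2]{KST}. Part (ii) extends \cite[Lemma 2.4]{KST}, where $x^r$ acts trivially; elements supported on two adjacent factors are also used in \cite[Section 4]{KS26}.

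\begin{Lemma}\label{LemV}
Let $V$ be an $x$-invariant subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item If $V$ is abelian, then $\Gamma(V)=D_V(x)$.
\item If $V=S_1\times\dots\times S_r$, where $r\ge2$ and the $S_i$ are non-abelian simple groups permuted transitively by $\gen x$, then $\Gamma(V)=V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Put $W=D_V(x)$. The endomorphism $w\mapsto[w,x]$ of $W$ is surjective, and $[x,_k xw]=[w^{-1},_k x]$ for $w\in W$. Hence $\rho(W)=W$, and (P1) gives the result.

(ii) Number the factors so that $S_i^x=S_{i+1}$, with indices modulo $r$. We must show that $P:=\rho(V)$ equals $V$. An involution $t\in V$ inverts $[x,t]=t^xt$, so $[x,_k t]=(t^xt)^{(-2)^{k-1}}$. Therefore $P$ contains the $2'$-part of $t^xt$.

Let $v$ be any involution of $S_2$; there is one by the Odd Order Theorem. Let $J(v)$ be the set of elements of odd order in $S_2$ inverted by $v$. This set contains $[g,_n v]=[g,v]^{(-2)^{n-1}}$ for all $g\in S_2$ and all large $n$, so it generates $S_2$ by Theorem \ref{ThmE}(1). (This is a case of \cite[Theorem 1.6]{GT}.) Given $z\in J(v)$, let $u$ be the involution $(zv)^{x^{-1}}$ of $S_1$, and put $t=uv$. Then $t^xt=z\cdot v^xu$, and $v^xu$ centralizes $S_2$. Hence
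\begin{equation}\label{zw}
zw\in P,\quad\text{where $w$ is the $2'$-part of $v^xu$.}
\end{equation}
If $r\ge3$, then $v^x$ and $u$ are commuting involutions, so $w=1$. Thus $S_2\le P$, and $P=V$.

Suppose that $r=2$ and $P\ne V$. Now $w\in S_1$. By (\ref{zw}), $P$ projects onto $S_2$, and hence also onto $S_1$. So $P=\{ss^\theta:s\in S_2\}$ for an isomorphism $\theta\colon S_2\to S_1$, and $w=z^\theta$. Both $v^x$ and $v^\theta$ therefore invert $z^\theta$. As $z$ runs over $J(v)$, the elements $z^\theta$ generate $S_1$, so $v^x=v^\theta$. Since $v$ was an arbitrary involution, $s^\theta=s^x$ for all $s\in S_2$. From $s^{x^2}s^x=(ss^x)^x\in P$ we then see that $x^2$ centralizes $S_2$. Thus $u=(zv)^x$ and $v^xu=(vzv)^x=(z^{-1})^x$. This gives $z^x=w=(z^{-1})^x$, so $z=1$ for all $z\in J(v)$, a contradiction.
\end{proof}

The argument for part (i) below is adapted from \cite[Proposition 3.1]{KST}.

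\begin{Lemma}\label{LemN}
Let $N$ be a normal subgroup of $G$.
\begin{enumerate}[\rm(i)]
\item If $N$ is abelian, then $K$ is subnormal in $KN$.
\item If $N$ is a direct product of non-abelian simple groups, and $N_1$ is the product of the simple factors not normalized by $K$, then $N_1=\gen{\Gamma(N_1)^K}\le K$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) We use induction on $|G|$. By (P1) we may assume that $G=KN$, and also that $N\ne1$. Then $K\cap N$ is normal in $G$. If it is non-trivial, we factor it out and use (P2). Otherwise $D_N(x)=\Gamma(N)\le K\cap N=1$, so $Z:=C_N(x)\ne1$. By (P3), $[Z,K]\le K\cap N=1$, so $Z$ is central in $G$. By induction $KZ$ is subnormal in $G$, and $K$ is normal in $KZ$.

(ii) As $K=\gen{x^K}$, every $K$-orbit of length greater than one on the simple factors contains a factor moved by $x$. That factor lies in $\Gamma(N_1)$ by Lemma \ref{LemV}(ii), and $\Gamma(N_1)\le K$ by (P1).
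\end{proof}

\begin{Lemma}\label{LemFull}
Suppose that $G=\gen{x^G}$ and that no chief factor of $G$ is a non-abelian simple group. Then $\Gamma(G)=G'$.
\end{Lemma}
\begin{proof}
By (P3) it suffices to show that $K=G$. Assume that $G\ne1$ and let $N$ be a minimal normal subgroup. By induction, $G=KN$. If $N$ is abelian, then $K$ is a subnormal subgroup containing $x$, so $K=G$. Otherwise $N$ has at least two simple factors and $K$ permutes them transitively, so $N\le K$ by Lemma \ref{LemN}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmX}]
It is enough to prove that $D=D_G(x)\le\rho(G)$. Indeed, $\rho(G)$ is then subnormal by Lemma \ref{LemSN}. If it belongs to $\FF$, it therefore lies in $G_\FF$, and Baer's theorem applies in $G/G_\FF$.

In case (a), Lemma \ref{LemFull} applied to $D\gen x$ gives $D=\Gamma(D\gen x)\le\rho(G)$.

In case (b), let $H\in\mathcal U$, and let $M$ be the maximal subgroup of $H$ containing $x$. By Lemma \ref{LemU}(i), the map $\phi\colon c\mapsto[c,x^{-1}]$ sends the finite set $H\setminus M$ into itself, so it has a periodic point $d$ there. Put $e=dx^{-1}\notin M$. Then
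\[ \phi^2(d)=[x^dx^{-1},x^{-1}]=[x^e,x^{-1}] \]
is periodic as well, and its period divides $k-1$. Hence $[x^e,_k x^{-1}]=[x^e,x^{-1}]$. Conjugating by $e^{-1}$, we obtain $[x,_k g]=[x,g]$, where $g=(x^{-1})^{e^{-1}}$. By Lemma \ref{LemU}(i), first $g\notin M$ and then $[x,g]\notin M$. So $\rho(H)\not\le M$, and $H'\le\rho(H)$ by Lemma \ref{LemU}(ii). Lemma \ref{LemGen} now gives $D\le\rho(G)$.
\end{proof}

To prove Theorem \ref{ThmR}, we single out some subnormal subgroups of $G$ inside $\rho(G)$ that can be lifted from quotients. Call $L$ an \emph{anchored} subgroup of $G$ if $L$ is a normal subgroup of $K$, is subnormal in $G$, and satisfies
\[ L=\gen{\Gamma(L)^K}=[L,K''']. \]
Such a subgroup lies in $K'''$, and hence in $\rho(G)$. Anchored subgroups of $G/N$ are defined with respect to $Nx$.

\begin{Lemma}\label{LemLift}
If $N$ is normal in $G$, then every anchored subgroup of $G/N$ is the image of an anchored subgroup of $G$.
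\end{Lemma}
\begin{proof}
Working down a chief series, we may assume that $N$ is a minimal normal subgroup. Let $A/N$ be anchored in $G/N$. Then $A$ is $K$-invariant and subnormal in $G$, and $A\le K'''N$.

It suffices to find a normal subgroup $Q$ of $K$ that is subnormal in $G$ and satisfies $QN=A$. For then we choose a normal subgroup $L$ of $K$, minimal subject to $L\le Q$ and $LN=A$. It is normal in $Q$, so subnormal in $G$. The groups $\gen{\Gamma(L)^K}$ and $[L,K''']$ are normal in $K$, lie in $L$, and map onto $A/N$ by (P2). So both equal $L$, and $L$ is anchored.

If $N$ is abelian, take $Q=K\cap A$. Then $QN=A$ by Dedekind's law, and $Q$ is subnormal in $KN\cap A=A$ by Lemma \ref{LemN}(i).

If $N$ is non-abelian, write $N=N_1\times N_2$, where $N_2$ is the product of the simple factors normalized by $K$. The outer automorphism group of each factor has derived length at most $3$, so $K'''$ induces inner automorphisms on $N_2$. The same is then true of $A$, whence $A=N_2\times Q$ with $Q=C_A(N_2)$. The group $Q$ is $K$-invariant and subnormal in $G$, with $QN=A$ and $Q\cap N=N_1$. Its subgroup $\gen{\Gamma(Q)^K}$ maps onto $A/N$ by (P2), and contains $N_1$ by Lemma \ref{LemN}(ii). Therefore $Q=\gen{\Gamma(Q)^K}\le K$, as required.
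\end{proof}

\begin{Lemma}\label{LemTop}
Suppose that no quotient of $G$ has a non-trivial anchored subgroup, and let $X=\gen{x^G}$. Then $\lambda(X)\le1$ and $h^*(X)\le9$.
\end{Lemma}
\begin{proof}
Let $Y$ be the soluble radical of $G$. In the socle of $G/Y$, consider the product of the simple factors not normalized by $K$. It is perfect, so Lemma \ref{LemN}(ii) shows that it is anchored. Hence it is trivial. Thus $x$, and so also $X$, normalizes every simple factor of the socle. It follows that $X'''$ induces inner automorphisms on the socle, whose centralizer in $G/Y$ is trivial. Consequently
\begin{equation}\label{top}
X'''Y/Y\text{ is trivial or a direct product of non-abelian simple groups.}
\end{equation}
In particular, $\lambda(X)\le1$.

Next, put $B=Y\cap K'''$, and let $U$ be a chief factor of $K$ within $B$, of exponent $p$ say. We claim that
\begin{equation}\label{dich}
K'''\text{ centralizes }U,\quad\text{or}\quad x\text{ acts on $U$ as a $p$-element.}
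\end{equation}
Intersecting a chief series of $G$ through $Y$ with $B$, and using the Jordan--H\"older theorem, we see that $U$ is isomorphic to a $K$-composition factor of an abelian chief factor $V$ of $G$. Work in a quotient of $G$ in which $V$ is a minimal normal subgroup, and let $L$ be a $K$-submodule of $V$, minimal subject to having $U$ as a quotient. If (\ref{dich}) fails, then $[U,K''']\ne1$ and $D_U(x)\ne1$. So the submodules $[L,K''']$ and $\gen{D_L(x)^K}$ both map onto $U$, and both equal $L$. As $D_L(x)=\Gamma(L)$ by Lemma \ref{LemV}(i), the group $L$ lies in the image of $K$ and is anchored. This contradiction proves (\ref{dich}).

We now show that the image $\widetilde B$ of $B$ in $\widetilde K=K/C_K(U)$ is nilpotent. By (\ref{dich}) we may assume that $\widetilde x$ is a $p$-element. Since $O_p(\widetilde K)=1$, a chief factor $U_1$ of $\widetilde K$ within $F(\widetilde B)$ is a $q$-group for a prime $q\ne p$. It is isomorphic to a chief factor of $K$ within $B$, so (\ref{dich}) applies to it. If $x$ acts on $U_1$ as a $q$-element, then $x$ acts trivially, and so does $K=\gen{x^K}$. In either case, then, $B$ centralizes $U_1$. Hence $F(\widetilde B)=Z_\infty(\widetilde B)$, and so $\widetilde B/Z_\infty(\widetilde B)$ has trivial Fitting subgroup. As $\widetilde B$ is soluble, it is nilpotent.

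The nilpotent residual of $B$ therefore centralizes every chief factor of $K$ within $B$, so it is nilpotent. Thus $B$ has Fitting height at most $2$.

Let $P=D_Y(x)$. Lemma \ref{LemFull}, applied to the soluble group $P\gen x$, gives $P\le\Gamma(G)=K'$. Hence $P''\le B$, and $P$ has Fitting height at most $4$. Since $P$ is subnormal in $G$, we have $P\le F_4(G)$. Modulo $F_4(G)$, the element $x$ therefore lies in the Fitting subgroup of $Y\gen x$. This yields $[Y,x]\le F_5(G)$, and so $[Y,X]\le F_5(G)$.

By (\ref{top}), the group $X'''F_5(G)/F_5(G)$ is now a central extension of a (possibly empty) direct product of non-abelian simple groups, so it equals its own generalized Fitting subgroup. Hence $h^*(X''')\le6$ and $h^*(X)\le9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmR}]
Let $\FF$ be the class of groups with $h^*\le h$ in part (1), and with $\lambda\le h$ in part (2), so that $\rho(G)\in\FF$. An anchored subgroup of $G$ is subnormal both in $\rho(G)$ and in $G$. It therefore belongs to $\FF$ and lies in $G_\FF$. By Lemma \ref{LemLift}, no quotient of $\overline G=G/G_\FF$ has a non-trivial anchored subgroup. Lemma \ref{LemTop} then shows that $\overline x\in F_9^*(\overline G)\cap R_1(\overline G)$. In part (1) we have $G_\FF=F_h^*(G)$, so $x\in F^*_{h+9}(G)$. In part (2) we have $G_\FF=R_h(G)$, so $x\in R_{h+1}(G)$.
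\end{proof}

\end{document}
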